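\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\X}{\mathfrak{X}}
\newcommand{\Xb}{\overline{\mathfrak{X}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\T}{\mathsf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\Lo}{\otimes^{\mathbb{L}}}
\newcommand{\sExt}{\mathcal{E}xt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
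\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title[Twisting Functors and Split Contractions]{Twisting Functors and Split Contractions of Symplectic Resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fundamental group of the complement of Namikawa's hyperplane arrangement acts by twisting functors on the derived category of a quantized conical symplectic resolution. We show that this action is not faithful in general, even after discarding the hyperplanes whose meridians act trivially. Faithfulness fails for the quiver varieties of every wild loop-free quiver with at least three vertices, once the dimension and framing vectors are large. It also fails for an explicit resolution of dimension ten. In each case we find a non-abelian local fundamental group on which the kernel is exactly the commutator subgroup. Every rational hyperplane arrangement embeds in the local arrangement of such an example.
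\end{abstract}

\maketitle

\section{Introduction}

The action of the braid group on the derived category of modules over a semisimple Lie algebra retains far more information than the Weyl group action that it categorifies. Braden, Proudfoot and Webster \cite{BPW} showed that it has a counterpart for every conical symplectic resolution. Their twisting functors, also called wall-crossing functors, have become a basic tool in the representation theory of quantized resolutions \cite{BL,Lo2}. This paper determines whether that action is always faithful.

Let $\X$ be a conical symplectic resolution. Its birational geometry is governed by a finite arrangement $\cH$ of hyperplanes in $H^2(\X,\R)$ \cite{Na}. Write $E\subset H^2(\X,\C)$ for the complement of the complexified arrangement. Each $\lambda\in H^2(\X,\C)$ determines a filtered quantization $A_\lambda$ of $\C[\X]$. After moving $\lambda$ by a sufficiently ample line bundle, twisting functors define a homomorphism
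\[
\rho_\lambda\colon \pi_1(E)\longrightarrow \operatorname{Aut} D^b(A_\lambda\text{-}\mathsf{mod})
\]
to the group of isomorphism classes of autoequivalences. It is the restriction of an action of $\pi_1(E/W)$, where $W$ is Namikawa's Weyl group. For the Springer resolution, $\pi_1(E)$ is the pure braid group.

The closest relatives of $\rho_\lambda$ are injective. For Kleinian singularities this is due to Khovanov--Seidel \cite{KhS} and Seidel--Thomas \cite{ST} in type $A$, and to Brav--Thomas \cite{BT} in general. Jensen \cite{Je} proved it for the $2$-braid groups of finite Coxeter groups, and Hirano--Wemyss \cite{HW} for the arrangement groups attached to flops of threefolds. For the affine version of the last result, faithfulness is again expected; see \cite{HH}.

There is one elementary way for $\rho_\lambda$ to have a kernel. Already for $T^*\PP^1$, the loop around a wall acts trivially when $\lambda$ is generic. Let us call $H\in\cH$ \emph{active} if its meridians act non-trivially. Then $\rho_\lambda$ factors through the fundamental group of the complement of the active hyperplanes, and we say that $\rho_\lambda$ is \emph{essentially faithful} if it is injective on that group. The real question is whether twisting actions are essentially faithful. To our knowledge it has not been decided before. The answer is negative, and for quiver varieties of wild type the failure is widespread.

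\begin{thm}\label{thm:quiver}
Let $Q$ be a connected quiver without loops, with at least three vertices, which is neither Dynkin nor extended Dynkin. There is an integer $N$ with the following property. If $v_l\ge N$ and $w_l\ge 2v_l$ for every vertex $l$, and $\X$ is the Nakajima quiver variety of dimension vector $v$, framing $w$ and generic stability, then $\rho_\lambda$ is not faithful for any $\lambda$. For suitable $\lambda$ it is not essentially faithful.
\end{thm}

The parameters in the last assertion come from untwisted equivariant $\dd$-modules on the space of representations of the framed quiver. There is also a small example, in which everything can be written down.

\begin{thm}\label{thm:ten}
There is a conical symplectic resolution of dimension ten and Picard rank three, and a parameter $\lambda$, with the following property. The group $\pi_1(E)$ contains a copy of the pure braid group $P_3$, generated by meridians of three active hyperplanes, and
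\[
P_3\cap\ker\rho_\lambda=[P_3,P_3].
\]
This action is not essentially faithful.
\end{thm}

The variety is a Hamiltonian reduction, by a one-dimensional torus, of the cotangent bundle of a product of two quadric threefolds. We do not compute the kernel on the whole of $\pi_1(E)$, and we make no assertion about quivers of finite or affine type.

\subsection{Split contractions}

Both theorems follow from a locality property of twisting functors. Suppose that $f\colon\X\to\Xb$ is a small contraction whose exceptional locus lies over disjoint closed subsets $S_1,\dots,S_m$, and that each $S_i$ accounts for a single ray of curve classes. We call such a contraction \emph{split}; see Definition~\ref{defn:split}. It determines $m$ hyperplanes of $\cH$, and the fundamental group $\pi_f$ of their complement is a subgroup of $\pi_1(E)$. Put $2n=\dim\X$.

\begin{thm}\label{thm:split}
Let $f$ be a split contraction.
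\begin{enumerate}
\item For every $\lambda$, the group $\rho_\lambda(\pi_f)$ is abelian.
\item Suppose that for each $i$ there is a non-zero holonomic module $\sM_i$ on $\X$, with period in $\lambda+\Pic\X$, such that $f(\Supp\sM_i)$ is contained in $S_i$ and has dimension less than $n$. Then $\pi_f\cap\ker\rho_\lambda=[\pi_f,\pi_f]$.
\end{enumerate}
\end{thm}

That twists with disjoint supports should commute is a familiar principle, going back to \cite{ST} for spherical objects; compare also \cite{DW} for flops. In those settings the corresponding meridians commute as well. The point here is that the curve classes of disjoint exceptional loci can be \emph{linearly dependent}, even though the core of $\X$ is connected. Three such classes in a plane make $\pi_f$ non-abelian. In fact every pattern of rational linear dependence can occur.

\begin{cor}\label{cor:universal}
Let $\mathcal{B}$ be a finite arrangement of linear hyperplanes in $\Q^r$. There is a conical symplectic resolution, a split contraction $f$ and a parameter $\lambda$ such that $\pi_f$ surjects onto the fundamental group of the complex complement of $\mathcal{B}$, while $\pi_f\cap\ker\rho_\lambda=[\pi_f,\pi_f]$.
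\end{cor}

The contractions are constructed in Section~\ref{sec:geometry} and the modules $\sM_i$ in Section~\ref{sec:modules}. The theorems are proved in Section~\ref{sec:twisting}.

\subsection{Conventions}

Varieties are defined over $\C$ and modules are left modules. For a Noetherian algebra $A$, we write $A\text{-}\mathsf{mod}$ for the category of finitely generated modules. The symbol $\Gm$ is reserved for the group defining the conical structure; an auxiliary one-dimensional torus is denoted $\T$.

\section{Split Symplectic Contractions}\label{sec:geometry}

In this section we introduce the contractions responsible for the extra relations, and give two sources of examples.

\subsection{Chambers}

A \emph{conical symplectic resolution} is a smooth symplectic variety $\X$ such that $\X\to\X_0:=\Spec\C[\X]$ is projective and birational, together with a $\Gm$-action that contracts $\X_0$ to a point and gives the symplectic form positive weight. We have $H^{>0}(\X,\cO)=0$ and $H^2(\X,\R)=\Pic(\X)_\R$. Any two such resolutions of $\X_0$ are isomorphic in codimension one, and we identify their Picard groups.

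By Namikawa's theorem \cite{Na}, \cite[\S 2.3]{BPW}, the closed movable cone is a union of closed chambers of $\cH$, and the chambers that it contains are precisely the ample cones of the conical symplectic resolutions of $\X_0$. We write $\X^C$ for the resolution with ample cone $C$, and $C_0$ for the ample cone of $\X$.

\begin{defn}\label{defn:split}
Let $f\colon\X\to\Xb$ be a birational morphism over $\X_0$ to a normal variety projective over $\X_0$. We say that $f$ is \emph{split} if there are pairwise disjoint non-empty closed subsets $S_1,\dots,S_m\subset\Xb$, and pairwise non-proportional classes $\ell_1,\dots,\ell_m\in H_2(\X,\Q)$, such that:
\begin{enumerate}
\item[(S1)] $f$ is an isomorphism over $U=\Xb\smallsetminus\bigcup_i S_i$.
\item[(S2)] Every fibre over $S_i$ has dimension at least three.
\item[(S3)] The class of every curve in a fibre over $S_i$ is a positive multiple of $\ell_i$.
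\end{enumerate}
\end{defn}

Fix a split contraction. The group $\Gm$ acts on $\Xb$ and, being connected, preserves each $S_i$. Let $\theta_0$ be the pull-back of an ample class on $\Xb$, and put
\[
H_i=\ell_i^{\perp}\subset H^2(\X,\R),\qquad V_i=U\cup S_i .
\]
The $V_i$ form an open cover of $\Xb$. We call a chamber \emph{local} if its closure contains $\theta_0$.

\begin{prop}\label{prop:local}
\mbox{}
\begin{enumerate}
\item Every local chamber $C$ lies in the movable cone. There is a morphism $f_C\colon\X^C\to\Xb$ that is an isomorphism over $U$, and $\X^C\smallsetminus U$ has codimension at least three.
\item The hyperplanes of $\cH$ through $\theta_0$ are exactly $H_1,\dots,H_m$.
\item If local chambers $C,C'$ lie on the same side of $H_i$, then $\X^C\dashrightarrow\X^{C'}$ is an isomorphism over $V_i$.
\end{enumerate}
\end{prop}

\begin{proof}
Symplectic resolutions are semismall \cite[Lemma~2.11]{Ka}. By (S2), each $S_i$ therefore has codimension at least six, and its preimage in any symplectic resolution of $\Xb$ has codimension at least three.

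For $\eta\in\Pic\X$ and $r\gg0$, the line bundle $\eta+r\theta_0$ is generated over $U$ by its global sections. So $\theta_0$ is interior to the movable cone. If $C$ is local then $\theta_0$ is nef on $\X^C$, hence semiample by the relative basepoint-free theorem \cite[Theorem~3.24]{KM}. Its section ring does not depend on the resolution, so it defines a morphism $f_C$ to $\Xb$. This morphism is crepant, hence an isomorphism over the smooth set $U$. This proves (1).

Now let $\eta$ be a rational class near $\theta_0$, lying on no hyperplane of $\cH$ and on no $H_i$. The resolution on which $\eta$ is ample is the relative Proj of $\bigoplus_r f_*\cO(r\eta)$, the sum being over sufficiently divisible $r$. We claim that its restriction to $V_i$ depends only on the sign of $\eta\cdot\ell_i$. Indeed, if $\eta'$ gives the same sign, then $\eta-a\eta'$ is numerically trivial over $V_i$ for some rational $a>0$, by (S3). By the basepoint-free theorem a multiple of it is pulled back from $V_i$, and the claim follows.

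If $\eta\cdot\ell_i>0$ then $\eta$ is $f$-ample over $V_i$, and the resolution agrees with $\X$ there. If $\eta\cdot\ell_i<0$ it does not. Hence two such classes lie in the same chamber if and only if they have the same sign on every $\ell_i$. This gives (2) and (3).
\end{proof}

Let $\pi_f$ be the fundamental group of the complement of the complexified hyperplanes $H_1,\dots,H_m$. By (2), it is also the fundamental group of the intersection of $E$ with a small ball about $\theta_0$. The two descriptions exhibit $\pi_f$ as a retract of $\pi_1(E)$. For the same reason:

\begin{lem}\label{lem:retract}
The group $\pi_f$ injects into the fundamental group of the complement of any subarrangement of $\cH$ that contains $H_1,\dots,H_m$.
\end{lem}

If the $\ell_i$ span a plane then $\pi_f\cong\Z\times F_{m-1}$, where $F_{m-1}$ is the free group. This is non-abelian as soon as $m\ge3$.

\subsection{Circle Reductions of Cotangent Bundles}\label{sec:circle}

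Let $Y=G/P$ be a partial flag variety, and let $\T\subset G$ be a one-dimensional torus. Write $Y_j$ for the connected components of $Y^\T$ and $e_j$ for their codimensions. We assume that $\T$ acts freely on $Y^\circ=Y\smallsetminus Y^\T$, and that $e_j\ge4$ for all $j$. Let
\[
w_j\colon\Pic^\T(Y)\to\Z
\]
record the weight of $\T$ on the fibre of a line bundle over $Y_j$. Let $\chi$ be the trivial bundle with weight one. Fix $\theta_0\in\Pic^\T(Y)$, ample on $Y$, and put $J=\{j\mid w_j(\theta_0)=0\}$. We assume that $J$ is non-empty and that the $w_j$ with $j\in J$ are distinct.

Let $Z\subset M=T^*Y$ be the zero fibre of the moment map for $\T$. For a linearization $\theta$, denote its semistable locus by $Z^\theta$. We take $\theta=\theta_0+\epsilon\chi$, with $\epsilon>0$ small and rational, and set
\[
\X=Z^\theta/\T,\qquad \Xb=Z^{\theta_0}/\!\!/\,\T .
\]
The description of $\X\to\Xb$ below is the usual analysis of a variation of $\T$-quotients; cf.\ \cite{Th}.

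\begin{prop}\label{prop:circle}
The variety $\X$ is a conical symplectic resolution of dimension $2\dim Y-2$, with $\Pic\X=\Pic^\T(Y)$. The morphism $f\colon\X\to\Xb$ is split, with $S_j\cong T^*Y_j$ and $\ell_j=w_j$ for $j\in J$. Its fibres over $S_j$ are projective spaces of dimension $e_j-1$.
\end{prop}

\begin{proof}
The weights of $\T$ normal to $Y_j$ are $\pm1$, so $\T$ acts freely on the complement of $M^\T=\bigsqcup_j M_j$, where $M_j=T^*Y_j$. Let $M_j^+$ and $M_j^-$ be the sets of points that flow to $M_j$ as $t\to0$ and as $t\to\infty$, respectively. They lie in $Z$ and have codimension $e_j$ in $M$. Each is a bundle over $M_j$ of affine spaces of dimension $e_j$, on which $\T$ acts with weight $\pm1$.

The part $Z^\circ$ of $Z$ over $Y^\circ$ is a vector bundle, and the rest of $Z$ has codimension at least four in $M$. So $Z$ is an irreducible normal hypersurface.

The variety $M$ is projective over $M_0=\Spec\C[M]$, and $\theta_0,\theta$ are relatively ample. By the Hilbert--Mumford criterion, a point $x$ is $\theta$-semistable if and only if $w_j(\theta)\ge0$ whenever $x\in M_j^+$, and $w_j(\theta)\le0$ whenever $x\in M_j^-$. The same holds for $\theta_0$. No $w_j(\theta)$ vanishes, so $\T$ acts freely on $Z^\theta$, and $\X$ is smooth and symplectic.

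The complements of the smooth open sets $Z^\theta$ and $Z^\circ$ in $Z$ have codimension at least two. Therefore
\[
\Pic\X=\Pic^\T(Z^\theta)=\Pic^\T(Z^\circ)=\Pic^\T(Y^\circ)=\Pic^\T(Y).
\]

Next, $\X$ is projective over $M_0/\!\!/\T$, and scaling the cotangent fibres makes it conical. It remains to see that $\X\to M_0/\!\!/\T$ is generically finite. The exceptional locus of the birational morphism $M\to M_0$ is $G$-stable. It cannot contain $Z$, because $Z$ contains an entire cotangent fibre. Choose $x\in Z$ outside this locus and outside every $M_j^{\pm}$. By properness, the orbit of the image of $x$ in $M_0$ has no limit points, so it is a whole fibre of $M_0\to M_0/\!\!/\T$. Thus the class of $x$ is a whole fibre of $\X\to M_0/\!\!/\T$, as required.

Finally we describe $f$. If $x\in M_j^+\cap M_{j'}^-$ is not fixed, then $w_j(\theta_0)-w_{j'}(\theta_0)$ is the degree of $\theta_0$ on the closure of the orbit of $x$, and so is positive. Hence $Z^{\theta_0}$ is the union of its stable locus and the sets $M_j^+\cup M_j^-$ for $j\in J$, while $Z^\theta$ is the union of the same stable locus and the sets $M_j^+\smallsetminus M_j$ for $j\in J$. The images $S_j$ of the $M_j$ are closed and disjoint, and the fibres over them are copies of $\PP^{e_j-1}$. A class $\eta\in\Pic^\T(Y)$ restricts to $\cO(w_j(\eta))$ on such a fibre. The $w_j$ are non-proportional because they are distinct and take the value one on $\chi$.
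\end{proof}

\begin{exmp}\label{exmp:quadric}
Let $\T$ act on the quadric $\{x_+x_-=y_1^2+y_2^2+y_3^2\}\subset\PP^4$, with weights $\pm1$ on $x_\pm$ and weight zero on the $y_i$. The fixed locus consists of two points and a conic. No other point is fixed by a non-trivial element of $\T$, including the element $-1$. The weights of $\cO(1)$ are $\pm1$ at the points and $0$ on the conic.

Let $Y$ be the square of this quadric, with the diagonal action. The fixed components $Y_{ab}$, for $a,b\in\{-1,0,1\}$, have codimension at least four. In the basis $\cO(1,0),\cO(0,1),\chi$ we have
\[
w_{ab}(x,y,z)=ax+by+z .
\]
Take $\theta_0=(1,1,0)$. Then $\X$ has dimension ten, and the exceptional locus of $f$ is the disjoint union of two copies of $\PP^5$ and a $\PP^3$-bundle over $T^*(\PP^1\times\PP^1)$. The corresponding hyperplanes are
\[
z=x-y,\qquad z=y-x,\qquad z=0 .
\]
They belong to a pencil, so $\pi_f\cong\Z\times F_2\cong P_3$.
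\end{exmp}

\begin{exmp}\label{exmp:grass}
Let $r,k\ge2$ and $Y=\operatorname{Gr}(k,\C^k\oplus\C^k)^r$, with $\T$ scaling the first copy of $\C^k$. The action is free off the fixed locus. The fixed components are indexed by $u\in\{0,\dots,k\}^r$, where $u_i$ is the dimension of the intersection of the $i$th subspace with the first copy. They have codimension
\[
\sum_i\big(k^2-2u_i(k-u_i)\big)\ge rk^2/2\ge4 .
\]
In the basis given by the Pl\"ucker bundles and $\chi$, we have $w_u(x,z)=z-\sum u_ix_i$. Take $\theta_0=(1,\dots,1,k)$ and put $y_i=z/k-x_i$. The hyperplanes through $\theta_0$ are then
\[
u_1y_1+\dots+u_ry_r=0,\qquad u\in\Z_{\ge0}^r,\quad u_1+\dots+u_r=k .
\]
\end{exmp}

\subsection{Quiver Varieties of Wild Type}\label{sec:quiver}

Let $Q$ be as in Theorem~\ref{thm:quiver}, with vertex set $I$. Following \cite{CB2}, add a vertex $\infty$ joined to each $l\in I$ by $w_l$ edges. Orient the resulting quiver $\widetilde Q$ without oriented cycles. Write $(\,,)$ for its Cartan pairing, $\mathbf e_l$ for the coordinate vectors, $\Pi$ for its preprojective algebra, and $p(a)=1-\frac12(a,a)$.

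Put $R=\Rep(\widetilde Q,(v,1))$ and $G=\operatorname{GL}(v)$. We extend each $\theta\in\Q^I$ by $\theta_\infty=-\theta\cdot v$. For generic $\theta$, the quiver variety $\X^\theta$ is the moduli space of $\theta$-stable $\Pi$-modules of dimension $(v,1)$. It is a Hamiltonian reduction of $T^*R$, of dimension $2n$ where $n=p(v,1)=\dim R-\dim G$. Scaling the cotangent fibres makes it a conical symplectic resolution, and its affinization does not depend on $\theta$; see \cite[\S2.1]{BL} and \cite[Example~2.2]{BPW}.

We use three further facts.
\begin{enumerate}
\item[(Q1)] $H^2(\X^\theta,\Q)$ is spanned by the first Chern classes of the tautological bundles \cite{MN}. Dually, $H_2(\X^\theta,\Q)$ embeds in $\Q^I$.
\item[(Q2)] If $a$ is a positive root with $\theta_0\cdot a=0$, and $a$ is not a sum of two or more such roots, then there is a $\theta_0$-stable $\Pi$-module of dimension $a$ \cite[Theorem~1.3]{BS}.
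\item[(Q3)] If $N_1,N_2$ are $\Pi$-modules with no non-zero maps between them in either direction, then $\dim\Ext^1_\Pi(N_2,N_1)=-(\dim N_1,\dim N_2)$ \cite[Lemma~1]{CB1}.
\end{enumerate}

\begin{lem}\label{lem:roots}
There is an integer $N$ with the following property. If all $v_l\ge N$, then there exist $\theta_0\in\Q^I$ and $k\in I$ such that the set
\[
B=\{\beta\in\Z^I\mid 0\le\beta\le v,\ \beta\neq0,\ \theta_0\cdot\beta=0\}
\]
spans a plane and contains at least three roots, and all $\beta\in B$ have the same coordinate $\beta_k>v_k/2\ge1$.
\end{lem}

\begin{proof}
Since $Q$ is wild, there is $\delta\in\R_{>0}^I$ with $(\delta,\mathbf e_l)<0$ for all $l\in I$ \cite[Theorem~4.3]{Kac}. Choose $k$ minimizing $v_k/\delta_k$, and two further distinct vertices $i,j$. Put $\gamma=\mathbf e_i-\mathbf e_j$.

Define $\alpha\in\Z^I$ as follows. Let $\alpha_k$ be the power of two in the interval $(v_k/2,v_k]$, and put $s=\alpha_k/\delta_k$, so that $s\delta\le v$. For $l\ne k$ set $\alpha_l=\lfloor s\delta_l\rfloor-1$. Then decrease $\alpha_i$ by one, if necessary, to make $\alpha_i+\alpha_j$ odd.

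The vectors $\alpha-\gamma,\alpha,\alpha+\gamma$ are at most $v$, and differ from $s\delta$ by at most four in each coordinate. When $N$ is large, so is $s$. These vectors are then strictly positive and pair negatively with every $\mathbf e_l$, so they are imaginary roots.

Choose $\theta_0$ orthogonal to $\alpha$ and $\gamma$, but to no integral vector between $0$ and $v$ outside their span. Suppose that $x\alpha+y\gamma\in B$. Both $x\alpha_k$ and $x(\alpha_i+\alpha_j)$ are integers, so $x$ is an integer. The $k$th coordinate shows that $x\in\{0,1\}$. Finally $x\ne0$, since $\gamma$ has entries of both signs.
\end{proof}

\begin{prop}\label{prop:quiver}
Let $v,\theta_0$ be as in Lemma~\ref{lem:roots}, let $w\ge2v$, and let $\theta$ be generic and close to $\theta_0$. Let $f\colon\X=\X^\theta\to\Xb$ be the Stein factorization of the morphism to the moduli space of $\theta_0$-semistable modules. Then $f$ is split, and $\pi_f\cong\Z\times F_{m-1}$ for some $m\ge3$.
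\end{prop}

\begin{proof}
Every $\theta$-stable module is $\theta_0$-semistable. Exactly one of its $\theta_0$-stable factors is non-zero at $\infty$, and the others have dimension in $B$. Comparing $k$th coordinates, there is at most one of the latter. So a $\theta$-stable module that is not $\theta_0$-stable is a non-split extension
\begin{equation}\label{eq:extension}
0\to N_1\to N\to N_2\to0
\end{equation}
of $\theta_0$-stable modules, whose dimensions $a_1,a_2$ are $\beta$ and $\beta'=(v-\beta,1)$ in some order, for a unique $\beta\in B$. The order is determined by the sign of $\theta\cdot\beta$. Conversely, every non-split extension in this order is $\theta$-stable.

Let $Z_\beta\subset\X$ be the set of these modules. It is closed, since it is defined by the existence of a submodule of dimension $a_1$. The $Z_\beta$ are disjoint unions of fibres of $f$, and $f$ is an open immersion on their complement.

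By (Q3), each fibre in $Z_\beta$ is the bijective image of the projective space $\PP(\Ext^1_\Pi(N_2,N_1))$. Its dimension is
\[
d=-(\beta,\beta')-1\ \ge\ \sum_l\big(w_l\beta_l-2\beta_l(v_l-\beta_l)\big)-1\ \ge\ 2\sum_l\beta_l^2-1\ \ge\ 7 .
\]
Note that
\begin{equation}\label{eq:dimension}
n=p(a_1)+p(a_2)+d .
\end{equation}
Thus $Z_\beta$, if non-empty, has codimension $d$, and $f$ is birational.

The universal extension over the projective space has submodule $N_1\otimes\cO(1)$ and quotient $N_2\otimes\cO$. Twist it so that it is trivial at $\infty$. The tautological bundles then have degrees $\pm\beta$ on a line, the sign being $+$ exactly when $a_1=\beta$. By (Q1), condition (S3) holds with $\ell_\beta=\pm\beta$. Distinct elements of $B$ are non-proportional, so $f$ is split.

It remains to show that $Z_\beta\neq\emptyset$ when $\beta\in B$ is a root. Either $\beta'=\mathbf e_\infty$, or the inequality $w\ge2v$ shows that $\beta'$ has connected support and pairs non-positively with all coordinate vectors. In both cases $\beta'$ is a root. The first paragraph shows that neither $\beta$ nor $\beta'$ decomposes further into roots orthogonal to $\theta_0$. So $N_1$ and $N_2$ exist by (Q2), and they have a non-split extension because $d\ge0$.
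\end{proof}

\section{Modules Supported on the Exceptional Locus}\label{sec:modules}

\subsection{Background on Quantizations}

We use filtered sheaves in the conical topology, as in \cite[\S2]{BL}, so all open subsets are now $\Gm$-stable. One passes to the $\hbar$-adic language of \cite{BPW} by taking completed Rees modules.

A quantization of $\X$ is a sheaf of algebras with a complete, separated and exhaustive $\Z$-filtration, whose associated graded is the Poisson algebra $\cO_\X$. Quantizations are classified by their period in $H^2(\X,\C)$ \cite{BK,Lo1}. We write $\cA_\lambda$ for the one with period $\lambda$, and $A_\lambda=\Gamma(\X,\cA_\lambda)$.

An $\cA_\lambda$-module is \emph{coherent} if it has a good filtration, that is, a complete, separated and exhaustive filtration with coherent associated graded. It is \emph{holonomic} if, in addition, its support is Lagrangian. We say that \emph{localization holds} if $\Gamma$ and $\cA_\lambda\otimes_{A_\lambda}-$ are inverse equivalences between coherent modules and $A_\lambda\text{-}\mathsf{mod}$. If $\eta\in\Pic\X$ is ample, then localization holds at $\lambda+r\eta$ for all $r\gg0$ \cite[Corollary~B.1]{BPW}.

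For $\lambda'-\lambda\in\Pic\X$, the line bundle $\cO(\lambda'-\lambda)$ quantizes to an invertible $(\cA_{\lambda'},\cA_\lambda)$-bimodule $\cT_{\lambda',\lambda}$, and there are isomorphisms
\begin{equation}\label{eq:compose}
\cT_{\lambda'',\lambda'}\otimes_{\cA_{\lambda'}}\cT_{\lambda',\lambda}\cong\cT_{\lambda'',\lambda};
\end{equation}
see \cite[\S5.1]{BPW}. Tensoring with $\cT_{\lambda',\lambda}$ preserves supports. Put $T_{\lambda',\lambda}=\Gamma(\X,\cT_{\lambda',\lambda})$.

The algebras $A_\lambda$ and bimodules $T_{\lambda',\lambda}$ do not depend on the choice of resolution \cite{BPW}. For a split contraction we need the corresponding statement about sheaves.

\begin{lem}\label{lem:transport}
Let $C$ be a local chamber and $j\colon U\to\X^C$ the inclusion. Then $j_*(\cA_\lambda|_U)$ is the quantization of $\X^C$ with period $\lambda$. The bimodules $j_*(\cT_{\lambda',\lambda}|_U)$ quantize the line bundles $\cO(\lambda'-\lambda)$ on $\X^C$, and satisfy \eqref{eq:compose}.
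\end{lem}

\begin{proof}
The complement of $U$ has codimension at least three. So for a line bundle $L$ on $\X^C$ and an affine open set $O$, we have $H^0(O\cap U,L)=H^0(O,L)$ and $H^1(O\cap U,L)=0$. By completeness, $j_*$ therefore commutes with $\gr$ for the sheaves in question. The period is compatible with restriction to open subsets, and $H^2(\X^C,\C)=H^2(U,\C)$. Finally, the maps \eqref{eq:compose} extend from $U$, and are isomorphisms because they are so on associated graded sheaves.
\end{proof}

We keep the notation $\cA_\lambda$ and $\cT_{\lambda',\lambda}$ for these sheaves. Their global sections are the same for all local chambers. The sheaves themselves agree on any open set over which two of the resolutions agree.

\subsection{Disjoint Supports}

Suppose that localization holds at $\lambda$ on some conical symplectic resolution. Write $A=A_\lambda$ and $\cA=\cA_\lambda$. The \emph{support} of an object of $D^b(A\text{-}\mathsf{mod})$ is the union of the supports of the localizations of its cohomology modules.

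\begin{lem}\label{lem:orthogonal}
\mbox{}
\begin{enumerate}
\item For an affine open set $O$, the right $A$-module $\cA(O)$ is flat.
\item The algebra $A$ has finite global dimension.
\item If $M,N\in D^b(A\text{-}\mathsf{mod})$ have disjoint supports, then $\R\Hom_A(M,N)=0$.
\item An object supported on a disjoint union $K\sqcup K'$ of closed sets is the direct sum of an object supported on $K$ and one supported on $K'$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because localization is exact, and so is taking sections of coherent modules over $O$.

Choose a finite affine open cover. Since $H^{>0}(\X,\cO)=0$, the alternating \v{C}ech complex of $\cA$ is a finite resolution of the bimodule $A$. By (1), it remains a resolution after tensoring with $N$. Thus $\R\Hom_A(M,N)$ is a finite iterated extension of shifts of the complexes
\[
\R\Hom_A(M,\cA(O)\otimes_AN)=\R\Hom_{\cA(O)}(\cA(O)\otimes_AM,\ \cA(O)\otimes_AN),
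\]
where $O$ runs through the intersections of members of the cover. Each $\cA(O)$ is a complete filtered ring with regular associated graded, so it has finite global dimension \cite{LvO}. This gives (2). For (3), choose the cover so that each member misses one of the two supports.

By (3), the objects that decompose as in (4) form a triangulated subcategory. It contains every module supported on $K\sqcup K'$, as one sees by localizing. This gives (4).
\end{proof}

\subsection{Holonomic Modules on the Exceptional Locus}

The varieties of Sections~\ref{sec:circle} and~\ref{sec:quiver} are Hamiltonian reductions of cotangent bundles. In both cases, let $\lambda_0$ be the period of the quantization obtained by reducing the sheaf of untwisted differential operators. An equivariant coherent $\dd$-module $\mathscr N$ gives a coherent $\cA_{\lambda_0}$-module: one microlocalizes, restricts to the stable locus and takes invariants. Its support is the quotient of the stable part of the characteristic variety $\Ch(\mathscr N)$. See \cite[\S2]{KR} and \cite[\S5.5]{BPW}.

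\begin{prop}\label{prop:modules}
The contractions of Propositions~\ref{prop:circle} and~\ref{prop:quiver} satisfy the hypothesis of Theorem~\ref{thm:split}(2) for $\lambda\in\lambda_0+\Pic\X$.
\end{prop}

\begin{proof}
We begin with circle reductions. Let $j\in J$, and let $Y_j^+\subset Y$ be the set of points that flow to $Y_j$ as $t\to0$. Choose a $\T$-stable open set $Y'\subset Y$ in which $Y_j^+$ is closed. The $\dd$-module direct image of $\cO_{Y_j^+}$ to $Y'$ is $\T$-equivariant, and its characteristic variety is the conormal bundle of $Y_j^+$. This conormal bundle is the part of $M_j^+$ that lies over the zero section $Y_j\subset M_j$.

The reduction is therefore a holonomic module on an open subset of $\X$, with support $f^{-1}(Y_j)$. This set is closed in $\X$, so we may extend by zero. Its image $Y_j\subset S_j$ has dimension $n+1-e_j<n$.

For quiver varieties we use Lusztig's induction, together with his description of its effect on characteristic varieties \cite[\S13]{Lu}. Fix $\beta$ with $Z_\beta\neq\emptyset$, and a module \eqref{eq:extension} in $Z_\beta$. For $i=1,2$, the moment map equation says that $N_i\in T^*\Rep(\widetilde Q,a_i)$ is conormal to an orbit in $\Rep(\widetilde Q,a_i)$. Let $\mathscr N_i$ be the minimal extension of the structure sheaf of that orbit. It is equivariant and regular holonomic, and $N_i\in\Ch(\mathscr N_i)$.

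Let $\widetilde R$ be the smooth variety of pairs consisting of a point of $R$ and a subrepresentation of dimension $a_1$. Its projection $\pi\colon\widetilde R\to R$ is proper. We have $\widetilde R=G\times_PR_P$, where $P$ is the stabilizer of a graded subspace and $R_P\subset R$ consists of the representations preserving that subspace. Pull $\mathscr N_1\boxtimes\mathscr N_2$ back to $R_P$, and let $\mathscr F$ be the corresponding $G$-equivariant module on $\widetilde R$. Consider the correspondence
\[
T^*\widetilde R\xleftarrow{\ q\ }\widetilde R\times_RT^*R\xrightarrow{\ \varpi\ }T^*R ,\qquad\Sigma=q^{-1}\Ch(\mathscr F).
\]
A point of $\Sigma$ is a $\Pi$-module together with a submodule of dimension $a_1$, such that the submodule lies in $\Ch(\mathscr N_1)$ and the quotient in $\Ch(\mathscr N_2)$. The characteristic variety of $\pi_*\mathscr F$ is contained in $\varpi(\Sigma)$. Its characteristic cycle is obtained from that of $\mathscr F$, up to an overall sign, by Gysin pull-back along $q$ followed by push-forward along $\varpi$ \cite[Propositions~5.4.4 and~9.4.2]{KS}.

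Let $\Sigma^\theta$ be the part of $\Sigma$ over the $\theta$-stable locus. It is non-empty by the choice of the $\mathscr N_i$. The submodule in \eqref{eq:extension} is unique, so $\varpi$ is injective on $\Sigma^\theta$. The $\theta_0$-stable points of $\Ch(\mathscr N_i)$ define a subvariety of pure dimension $p(a_i)$ in the moduli space of modules of dimension $a_i$. Thus $\Sigma^\theta/G$ is a union of fibres of $f$ in $Z_\beta$, over a base of pure dimension $p(a_1)+p(a_2)=n-d$.

It follows that $\Sigma^\theta$ has pure dimension $n+\dim G=\dim R$, which is the expected dimension. The Gysin pull-back therefore has positive multiplicities along $\Sigma^\theta$, and the characteristic cycle of $\pi_*\mathscr F$ is non-zero on the stable locus. So some cohomology module of $\pi_*\mathscr F$ has non-zero reduction. That reduction is holonomic and supported in $Z_\beta$, and the image of its support under $f$ has dimension at most $n-d$.
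\end{proof}

\section{Relations Between Twisting Functors}\label{sec:twisting}

\subsection{The Twisting Action}

We recall the construction of \cite[Theorem~6.35]{BPW}. For each chamber $C$ of $\cH$, choose $\lambda_C\in\lambda+\Pic\X$ sufficiently deep in $C$. In particular, when $C$ is in the movable cone, localization holds at $\lambda_C$ on $\X^C$. For adjacent chambers, the functors
\[
\Phi_{C',C}=T_{\lambda_{C'},\lambda_C}\Lo_{A_{\lambda_C}}-
\]
are equivalences between the derived categories of all modules. They satisfy the relations of the Deligne groupoid, whose vertex group at $C_0$ is $\pi_1(E)$. This defines $\rho_\lambda$. The path $C\to C'\to C$ is a meridian of the hyperplane separating $C$ from $C'$.

From now on, fix a split contraction $f$ and consider only local chambers. The elements of $\pi_f$ are represented by paths through these chambers. By Lemma~\ref{lem:orthogonal}(2), the categories
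\[
D_C=D^b(A_{\lambda_C}\text{-}\mathsf{mod})
\]
consist of the compact objects, so they are preserved by the equivalences. For a closed subset $K\subset\Xb$, let $D_C(K)\subset D_C$ be the subcategory of objects supported on $f_C^{-1}(K)$.

\subsection{Crossing a Single Wall}\label{sec:wall}

Let $C,C'$ be adjacent across $H_i$. To lighten notation, write $\nu=\lambda_C$, $\nu'=\lambda_{C'}$, $A=A_\nu$ and $A'=A_{\nu'}$. By Proposition~\ref{prop:local}(3), the varieties $\X^C$ and $\X^{C'}$ agree over $\Xb\smallsetminus S_i$. Let $O$ be an affine open subset of this common part. Localization at $\nu'$ on $\X^{C'}$, and at $\nu$ on $\X^C$, gives bimodule isomorphisms
\begin{equation}\label{eq:restrict}
\cA_{\nu'}(O)\otimes_{A'}T_{\nu',\nu}\cong\cT_{\nu',\nu}(O),\qquad
\cA_{\nu}(O)\otimes_{A}T_{\nu,\nu'}\cong\cT_{\nu,\nu'}(O).
\end{equation}
The right-hand sides are mutually inverse Morita bimodules between $\cA_\nu(O)$ and $\cA_{\nu'}(O)$.

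\begin{lem}\label{lem:supports}
For every $j$, the functor $\Phi_{C',C}$ restricts to an equivalence $D_C(S_j)\to D_{C'}(S_j)$.
\end{lem}

\begin{proof}
By \eqref{eq:restrict} and flatness,
\[
\cA_{\nu'}(O)\otimes_{A'}\Phi_{C',C}(M)\cong\cT_{\nu',\nu}(O)\otimes_{\cA_\nu(O)}\big(\cA_\nu(O)\otimes_AM\big).
\]
So $M$ and $\Phi_{C',C}(M)$ have the same support away from $S_i$. This settles the case $j=i$. For $j\ne i$, it shows that $\Phi_{C',C}$ identifies the subcategories of objects supported over $S_i\sqcup S_j$. By Lemma~\ref{lem:orthogonal}, the objects supported over $S_j$ form the orthogonal complement, inside this subcategory, of those supported over $S_i$. Hence they too are identified.
\end{proof}

The meridian $C\to C'\to C$ acts by tensoring with the complex of bimodules $B=T_{\nu,\nu'}\Lo_{A'}T_{\nu',\nu}$. Multiplication of sections gives a morphism $\varepsilon\colon B\to A$. Let $N$ be its cone.

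\begin{lem}\label{lem:cone}
For all $M\in D_C$ we have $N\Lo_AM\in D_C(S_i)$. If $M\in D_C(S_j)$ with $j\neq i$, then $N\Lo_AM=0$.
\end{lem}

\begin{proof}
Using both isomorphisms in \eqref{eq:restrict}, we find
\[
\cA_\nu(O)\otimes_AB\cong\cT_{\nu,\nu'}(O)\Lo_{A'}T_{\nu',\nu}\cong\cT_{\nu,\nu'}(O)\otimes_{\cA_{\nu'}(O)}\cT_{\nu',\nu}(O).
\]
Under these identifications, $\varepsilon$ becomes the multiplication isomorphism onto $\cA_\nu(O)$. So $\cA_\nu(O)\otimes_AN=0$, which is the first claim. If $M\in D_C(S_j)$, then $B\Lo_AM$ lies in $D_C(S_j)$ by Lemma~\ref{lem:supports}, and hence so does $N\Lo_AM$. Its support is then empty.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:split}}

By Zariski's theorem on generic line sections, $\pi_f$ is generated by meridians $\gamma_1,\dots,\gamma_m$, one for each $H_i$. Their classes form a basis of its abelianization $\Z^m$.

For each $i$, choose chambers $C,C'$ adjacent across $H_i$, with $C$ on the same side as $C_0$. All meridians of $H_i$ are conjugate. So $\gamma_i$ is the conjugate of $C\to C'\to C$ by a path from $C_0$ to $C$ through local chambers. This path acts by tensoring with a complex of bimodules $F$, which has an inverse $F^{-1}$ \cite{Ri}. With $B$ and $N$ as in Section~\ref{sec:wall}, put $A_0=A_{\lambda_{C_0}}$ and
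\[
B_i=F^{-1}\Lo B\Lo F,\qquad N_i=F^{-1}\Lo N\Lo F=\Cone(\varepsilon_i\colon B_i\to A_0).
\]
Then $\rho_\lambda(\gamma_i)=B_i\Lo-$. By Lemma~\ref{lem:supports}, the conclusions of Lemma~\ref{lem:cone} hold for $N_i$ on $D_{C_0}$.

\begin{proof}[Proof of part (1)]
Let $i\ne j$. As a complex of left modules, $N_j=N_j\Lo A_0$ belongs to $D_{C_0}(S_j)$. Therefore $N_i\Lo N_j=0$.

Represent $B_i$ and $B_j$ by $K$-projective complexes of bimodules, and $\varepsilon_i,\varepsilon_j$ by chain maps. Then $N_i\Lo N_j$ is the total complex of
\[
B_i\otimes_{A_0}B_j\longrightarrow B_i\oplus B_j\xrightarrow{(\varepsilon_i,\varepsilon_j)}A_0 .
\]
Since it is acyclic, there is an isomorphism
\[
B_i\Lo B_j\cong\Cone\big(B_i\oplus B_j\to A_0\big)[-1]
\]
in the derived category of bimodules. The right-hand side is symmetric in $i$ and $j$. Hence $\rho_\lambda(\gamma_i)$ and $\rho_\lambda(\gamma_j)$ commute.
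\end{proof}

\begin{proof}[Proof of part (2)]
By part (1), it suffices to rule out a relation $\rho_\lambda(\gamma_1^{k_1}\cdots\gamma_m^{k_m})\cong\mathrm{Id}$ with some $k_i\neq0$. Suppose there is one, and put $k=|k_i|$.

For $j\ne i$, the morphism $\varepsilon_j$ identifies $\rho_\lambda(\gamma_j)$ with the identity on $D_{C_0}(S_i)$. Return to the chambers $C,C'$ chosen for $H_i$, and to the notation of Section~\ref{sec:wall}. Writing $\tau=\Phi_{C,C'}\Phi_{C',C}$, we obtain
\[
\tau^k(M)\cong M\qquad\text{for all }M\in D_C(S_i).
\]

The varieties $\X$ and $\X^C$ agree over $V_i$. By Lemma~\ref{lem:transport}, we can regard $\sM_i$ as a module on $\X^C$. Translate it to a module $\sM$ of period $\nu$, and take $M=\Gamma(\X^C,\sM)$. This is a non-zero object of $D_C(S_i)$.

Consider $M'=\Phi_{C',C}\tau^{k-1}(M)$. It is obtained from a module by derived tensor products with bimodules, so it has no cohomology in positive degrees. On the other hand $\Phi_{C,C'}(M')\cong M$. The inverse of $\Phi_{C,C'}$ is its right adjoint, so $M'\cong\R\Hom_A(T_{\nu,\nu'},M)$ has no cohomology in negative degrees. As $M'\ne0$, we conclude that
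\begin{equation}\label{eq:nonzero}
\Hom_A(T_{\nu,\nu'},M)\neq0 .
\end{equation}

We now push $\nu'$ further from the wall. Choose $\eta\in C'\cap\Pic\X$ and put $\nu''=\nu'+r\eta$, with $r$ so large that localization holds at $\nu''$ on $\X^{C'}$. On $\X^{C'}$, the module $\cT_{\nu'',\nu'}$ is then a quotient of some $\cA_{\nu''}^{\oplus a}$. Tensoring with $\cT_{\nu',\nu''}$ gives a surjection
\[
\cT_{\nu',\nu''}^{\oplus a}\longrightarrow\cA_{\nu'},
\]
which splits because localization holds at $\nu'$. Tensor with $\cT_{\nu,\nu'}$ and take global sections. This shows that the left $A$-module $T_{\nu,\nu'}$ is a direct summand of $T_{\nu,\nu''}^{\oplus a}$. By \eqref{eq:nonzero} and localization at $\nu$ on $\X^C$,
\[
0\ne\Hom_A(T_{\nu,\nu''},M)=\Hom_{\cA_\nu}(\cT_{\nu,\nu''},\sM)=\Gamma(\X^C,\cT_{\nu'',\nu}\otimes_{\cA_\nu}\sM)
\]
for all $r\gg0$. But $\eta\cdot\ell_i<0$, so this contradicts Lemma~\ref{lem:vanishing} below.
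\end{proof}

It remains to supply the vanishing statement used in the last step.

\begin{lem}\label{lem:vanishing}
Let $C$ be a local chamber on the same side of $H_i$ as $C_0$. Let $\sM$ be a holonomic $\cA_\nu$-module on $\X^C$ such that $f_C(\Supp\sM)$ lies in $S_i$ and has dimension less than $n$. If $\eta\in\Pic\X$ satisfies $\eta\cdot\ell_i<0$, and $\nu'\in\nu+\Pic\X$, then
\[
\Gamma(\X^C,\cT_{\nu'+r\eta,\nu}\otimes_{\cA_\nu}\sM)=0\qquad\text{for all }r\gg0 .
\]
\end{lem}

\begin{proof}
We first choose a good filtration for which $\gr\sM$ is pure of dimension $n$. The argument is standard; cf.\ \cite[Appendix~IV]{Bj}. Since $\sM$ is holonomic, $\sM\cong\sExt^n(\mathscr N,\cA_\nu)$, where $\mathscr N=\sExt^n(\sM,\cA_\nu)$ is a holonomic right module. A good filtration on $\mathscr N$ induces one on $\sM$. As $\sExt^{<n}(\gr\mathscr N,\cO)=0$, the associated spectral sequence embeds $\gr\sM$ in $\sExt^n(\gr\mathscr N,\cO)$, which is pure of dimension $n$.

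Good filtrations are separated and exhaustive. So it is enough to show that $\mathcal F\otimes\cO(r\eta)$ has no sections for $r\gg0$, where $\mathcal F$ is the pure sheaf $\gr\sM\otimes\cO(\nu'-\nu)$.

Let $\Lambda$ be an irreducible component of the support, with its reduced structure. The subsheaf of $\mathcal F$ killed by the ideal of $\Lambda$ is a non-zero torsion-free $\cO_\Lambda$-module. The quotient embeds locally in a sum of copies of $\mathcal F$, so it is again pure. By Noetherian induction, we may assume that $\mathcal F$ is a torsion-free sheaf on $\Lambda$.

A section is then determined by its restriction to the generic fibre of $\Lambda\to f_C(\Lambda)$. This fibre is an integral projective scheme over a field, of positive dimension by hypothesis. By (S3), the bundle $\cO(-\eta)$ is ample on it. The restriction of $\mathcal F$ is torsion-free, so it embeds in a sum of copies of $\cO(-b\eta)$ for some $b$. Its twist by $\cO(r\eta)$ has no sections once $r>b$.
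\end{proof}

\subsection{The Main Results}

Suppose that the hypothesis of Theorem~\ref{thm:split}(2) holds. Then each $\rho_\lambda(\gamma_i)$ has infinite order, so $H_1,\dots,H_m$ are active. If $\pi_f$ is non-abelian, Lemma~\ref{lem:retract} now shows that $\rho_\lambda$ is not essentially faithful.

\begin{proof}[Proof of Theorem~\ref{thm:quiver}]
The arrangement and the twisting functors depend only on the affinization, so we may use the stability parameter of Proposition~\ref{prop:quiver}. That proposition gives a split contraction with $\pi_f$ non-abelian. By Theorem~\ref{thm:split}(1), no $\rho_\lambda$ is faithful. For $\lambda\in\lambda_0+\Pic\X$, Proposition~\ref{prop:modules} allows us to apply Theorem~\ref{thm:split}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ten}]
Apply Proposition~\ref{prop:modules} and Theorem~\ref{thm:split} to Example~\ref{exmp:quadric}.
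\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:universal}]
We may assume that $r\ge2$. Choose a rational vector lying on no hyperplane of $\mathcal B$, and defining equations that are positive on it. In a basis consisting of nearby rational vectors, all these equations have positive coefficients. Rescale them so that their coefficients are integers with a common sum $k\ge2$. Then $\mathcal B$ is a subarrangement of the arrangement in Example~\ref{exmp:grass}, and deleting hyperplanes induces a surjection of fundamental groups. The assertion about the kernel follows from Proposition~\ref{prop:modules} and Theorem~\ref{thm:split}.
\end{proof}

\end{document}
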